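\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\Zhat}{\hat{\Z}}
\newcommand{\calD}{\mathcal D}
\newcommand{\calK}{\mathcal K}
\newcommand{\calV}{\mathcal V}
\newcommand{\bn}{\mathbf n}
\newcommand{\tG}{\widetilde G}
\newcommand{\Gs}{G^{\#}_{\emptyset}(K)}
\newcommand{\Ks}{K^{\#}_{\emptyset}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Hur}{Hur}
\DeclareMathOperator{\CHur}{CHur}
\DeclareMathOperator{\Conf}{Conf}
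\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the imaginary nonabelian Cohen--Lenstra moments over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Willyard computed the nonabelian Cohen--Lenstra moments for imaginary $\Gamma$-extensions of $\F_q(t)$. For fixed $q$, their proof rests on the theorems of Landesman and Levy about the homology of Hurwitz spaces. We give a shorter proof that includes the required homological stability and the computation of the stable homology. The main new step is a dimension count, which shows that the difference of two conjugate stabilization maps is nilpotent. The proof needs no higher algebra, logarithmic geometry or point counts on stacks, and it gives an error term that is uniform in $q$.
\end{abstract}

\maketitle
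\tableofcontents

\section{Introduction}

Cohen and Lenstra \cite{CL} predicted how the odd part of the class group varies among quadratic fields, and Friedman and Washington \cite{FW} carried the prediction over to $\F_q(t)$. Ellenberg, Venkatesh and Westerland \cite{EVW} showed that in this setting the moments are governed by the homology of Hurwitz spaces.

In the nonabelian version of the problem, introduced by Boston, Bush and Hajir \cite{BBH}, the class group is replaced by the Galois group of a maximal unramified extension. For $\Gamma$-extensions of $\F_q(t)$ split at $\infty$, the moments were found in the large $q$ limit by Liu, Wood and Zureick-Brown \cite{LWZB} and by Liu \cite{Liu}. Landesman and Levy \cite{LL-CL,LL-HS} obtained them for each large $q$, by proving homological stability for Hurwitz spaces and determining the stable homology. Ma \cite{Ma} has since improved the stable ranges, using their stable homology as an input.

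Liu and Willyard \cite{LW} computed the moments for extensions ramified at $\infty$. Their proof has two substantial parts:
\begin{enumerate}
\item It counts points on reduced substacks of Hurwitz stacks, using the enumeration of components in \cite{Wood,LWZB,Liu}.
\item For fixed $q$, it applies the results of \cite{LL-HS}. Homological stability is proved there with ring spectra, and the Frobenius equivariance of the stabilization maps with logarithmic geometry.
\end{enumerate}
In this paper, we prove the theorem of Liu and Willyard without assuming the results of either part.

\subsection{Main results}

Let $\Gamma$ be a finite group, $\Gamma_\infty$ a nontrivial cyclic subgroup, and $Q=\F_q(t)$. Fix a place of $\overline Q$ above $\infty$, with decomposition group $\calD\subset G_Q=\Gal(\overline Q/Q)$. A \emph{$(\Gamma,\Gamma_\infty)$-extension} is a field $K$ given by a surjection $\varphi:G_Q\to\Gamma$ that maps both $\calD$ and its inertia subgroup onto $\Gamma_\infty$. Let $E_{\Gamma,\Gamma_\infty}(q^n,Q)$ be the set of those whose ramified finite places have total degree $n$.

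Let $\Ks$ be the maximal unramified extension of $K$ that splits completely above $\infty$ and has degree prime to $q|\Gamma|$. A Schur--Zassenhaus splitting makes $\Gs=\Gal(\Ks/K)$ a $\Gamma$-group. Liu \cite{Liu} attaches to $K$ a homomorphism
\[
\omega_K^{\#}:\Zhat(1)_{(q|\Gamma|)'}\longrightarrow H_2(\Gal(\Ks/Q),\Z)_{(q|\Gamma|)'},
\]
which we recall in \eqref{eq:omega}. A finite $\Gamma$-group $H$ is \emph{admissible} if its order is prime to $|\Gamma|$ and the elements $h^{-1}\gamma(h)$ generate it. Given such an $H$ and a homomorphism $\delta:\Zhat(1)_{(|\Gamma|)'}\to H_2(H\rtimes\Gamma,\Z)_{(|\Gamma|)'}$, put
\[
\EE(q,N)=\frac{\sum_{n\le N}\sum_{K\in E_{\Gamma,\Gamma_\infty}(q^n,Q)}\#\{\pi\in\Sur_\Gamma(\Gs,H)\mid \pi_*\circ\omega_K^{\#}=\delta\}}{\sum_{n\le N}\#E_{\Gamma,\Gamma_\infty}(q^n,Q)}.
\]

\begin{theorem}\label{thm:main}
There is a constant $C$, depending only on $\Gamma$ and $H$, with the following property. If $q>C$ is a prime power with $\gcd(q,|\Gamma||H|)=1$ and $q\equiv1\bmod|\Gamma_\infty||\im\delta|$, and if $N>C$, then
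\[
\left|\EE(q,N)-\frac1{[H^{\Gamma_\infty}:H^\Gamma]}\right|\le\frac CN.
\]
In particular, $\lim_{N\to\infty}\lim_{q\to\infty}\EE(q,N)$, and $\lim_{N\to\infty}\EE(q,N)$ for each such $q$, both equal $1/[H^{\Gamma_\infty}:H^\Gamma]$.
\end{theorem}

The last sentence is \cite[Theorem~1.1]{LW}. The presentation result \cite[Theorem~1.2]{LW} is independent of it and is not treated here.

To state the topological input, let $G$ be a finite group generated by a union $c=c_1\sqcup\dots\sqcup c_v$ of nontrivial conjugacy classes. The braid group $B_n$ acts on $c^n$, each generator replacing an adjacent pair $(g,h)$ by $(ghg^{-1},g)$. A tuple has \emph{multidegree} $\bn=(n_1,\dots,n_v)$ if $n_j$ of its entries lie in $c_j$. The tuples of multidegree $\bn$ that generate $G$ define a covering space $\CHur_\bn$ of $\Conf_n(\C)$. It maps to the space $\Conf_\bn$ of configurations with $n_j$ points of color $j$. Define
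\[
U=U(G,c)=\big\langle [g],\ g\in c\ \big|\ [g][h]=[ghg^{-1}][g]\big\rangle .
\]
The multidegree identifies $U^{\mathrm{ab}}$ with $\Z^v$. The component of $\CHur_\bn$ containing $(g_1,\dots,g_n)$ has the \emph{invariant} $[g_1]\cdots[g_n]\in U$.

\begin{theorem}[Landesman--Levy]\label{thm:top}
There are positive integers $a,b$, depending only on $G$, such that the following hold for all $i\ge0$.
\begin{enumerate}
\item For every $\bn$, we have $\dim H_i(\CHur_\bn)\le b^{i+1}$.
\item Suppose $\min_j n_j\ge a(i+1)$. Then the invariant is a bijection from the components of $\CHur_\bn$ to the elements of $U$ of multidegree $\bn$, and $H_i(Z)\to H_i(\Conf_\bn)$ is an isomorphism for every component $Z$.
\end{enumerate}
\end{theorem}

This follows from \cite[Theorems~1.4.1 and 1.4.2]{LL-HS}, which also treat integral coefficients and arbitrary racks. We prove it in full below.

\subsection{Methods and outline of the paper}

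The main new step is in \S\ref{sect:nil}. Let $z_g$ be the operator that adds $|G|$ branch points with monodromy $g$. We show that $(z_g-z_h)^{2i+1}$ kills the $i$th homology when $g$ and $h$ are conjugate. The reason is that adding $k$ unramified marked points gives a space whose $i$th Betti number is $O(k^{2i})$, while a class that is not killed would produce $\binom{k}{2i+1}$ independent classes there. For $i=0$ the statement is a lemma of Conway and Parker \cite[Appendix]{FV}, and the passage from polynomial growth to vanishing is familiar from FI-modules \cite{CEF}. As far as we know, the argument is new in this setting. It replaces the vanishing theorem for localizations in \cite[\S\S4--5]{LL-HS}.

In \S\ref{sect:stab} we deduce Theorem~\ref{thm:top}. The plan is that of Landesman and Levy. One bounds an iterated mapping cone, following \cite{EVW,RW} (see also \cite{BM}), removes the cones one at a time, and computes the stable homology from the rack homology calculation of Etingof and Gra\~na \cite{EG} (see also \cite{Cla}). We carry this out on one explicit chain complex, where a single derivation supplies all the homotopies needed for the cones.

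In \S\ref{sect:schemes} we write $\EE(q,N)$ in terms of two schemes, one a finite \'etale cover of the other. In \S\ref{sect:count} we compare their point counts through the covering map, which makes Frobenius equivariance automatic. Comparing $H\rtimes\Gamma$ with $\Gamma$ is also the strategy of \cite{LWZB,Liu,LL-HS,LW}. Lemma~\ref{lem:dictionary} corresponds to \cite[Lemma~4.1]{LW}, Lemma~\ref{lem:group} is a form of \cite[Lemma~4.2]{Liu}, and \eqref{eq:frob} is the Galois action on the lifting invariant of Ellenberg, Venkatesh, Westerland and Wood \cite{Wood}. We include short proofs of all three.

Apart from textbook topology and group theory, we quote the Salvetti complex, the standard facts about Hurwitz schemes listed in \S\ref{ss:facts}, and the trace formula with Deligne's bounds.

\subsection{Notation}

Homology has rational coefficients unless others are shown. We write ${}^gh=ghg^{-1}$, and apply this to words letter by letter. A subscript $(n)'$ denotes the prime-to-$n$ completion. Constants implied by $\ll$ and $\gg$ depend only on $\Gamma$ and $H$. As in \cite{LW}, an iterated limit means that the inner $\limsup$ and $\liminf$ have the same outer limit. Identifying conjugate surjections $\varphi$ would not change $\EE(q,N)$, because all classes have the same size and the summand is constant on each.

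\section{Nilpotence of differences of stabilization maps}\label{sect:nil}

In this section and the next, $(G,c)$ is as in Theorem~\ref{thm:top} and $m=|G|$. Let $\CHur_n$ be the union of the $\CHur_\bn$ with $\sum n_j=n$. Configuration spaces are aspherical, so a homomorphism of their fundamental groups and an equivariant map of finite sets induce a map of covering spaces, up to homotopy. Adding a strand labelled $g\in c$ on the left thus gives an operator $[g]:H_i(\CHur_n)\to H_i(\CHur_{n+1})$. These operators satisfy $[g][h]=[{}^gh][g]$, so $z_g=[g]^m$ commutes with all of them.

\begin{proposition}\label{prop:nil}
If $g,h\in c_j$, then $(z_g-z_h)^{2i+1}$ kills $H_i(\CHur_n)$.
\end{proposition}

\begin{proof}
Consider the braids on $k+n$ strands whose permutation fixes each of the first $k$ strands. Call these $k$ strands \emph{ghosts}. Label the ghosts by elements of $c_j$, and the other strands by a tuple in $c^n$ that generates $G$. Braids act on labellings by the usual rule, except that a ghost never conjugates another label: $(x,y)$ goes to $(y,x)$ when $x$ is on a ghost. Let $F_k$ be the resulting covering space. For $T\subset\{1,\dots,k\}$, define $F_T$ in the same way using only the ghosts in $T$. There are three kinds of maps.
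\begin{itemize}
\item Forgetting ghosts gives $F_k\to F_T$, since ghosts do not affect other labels.
\item For $S\subset\{1,\dots,k\}$, we get $s_S:\CHur_n\to F_k$ by adding $k$ ghosts on the left, with label $g$ for those in $S$ and $h$ for the rest.
\item Replacing each ghost by $m$ parallel strands carrying its label gives $\mu:F_T\to\CHur_{n+m|T|}$. This is equivariant because $x^m=1$ for all $x\in G$.
\end{itemize}

The map $F_k\to F_{k-1}$ is a fiber bundle. Its fiber is a cover of the plane with $n+k-1$ punctures, with sheets indexed by $c_j$. A loop around an ordinary point acts on $c_j$ by conjugation by its label. These labels generate $G$, so \emph{the fiber is connected}. It is therefore homotopy equivalent to a bouquet of at most $r=|c_j|(n+k)$ circles. With coefficients in a local system of rank $l$, such a fiber has $\dim H_0\le l$, $\dim H_1\le rl$, and no higher homology. Apply the Serre spectral sequence down the tower $F_k\to\dots\to F_0=\CHur_n$. If a finite cell model of $\CHur_n$ has $e_p$ cells of dimension $p$, we obtain
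\begin{equation}\label{eq:growth}
\dim H_i(F_k)\le\sum_{p\le i}\binom kp r^p e_{i-p}=O(k^{2i})\qquad(n,i\text{ fixed}).
\end{equation}

Let $x\in H_i(\CHur_n)$. For each $T\subset\{1,\dots,k\}$ of size $2i+1$, put
\[
x_T=\sum_{S\subset T}(-1)^{|T\setminus S|}(s_S)_*x\in H_i(F_k).
\]
By \eqref{eq:growth}, for large $k$ these $\binom k{2i+1}$ classes satisfy a relation $\sum\lambda_Tx_T=0$ with some $\lambda_{T_0}\ne0$. Forget the ghosts outside $T_0$. This kills $x_T$ for $T\ne T_0$: choose $t\in T\setminus T_0$ and cancel the terms $S$ and $S\cup\{t\}$ in pairs. Hence it kills $x_{T_0}$ as well. Applying $\mu$ to the image of $x_{T_0}$ gives $(z_g-z_h)^{2i+1}x=0$.
\end{proof}

\section{Proof of the homological stability result: Theorem~\ref{thm:top}}\label{sect:stab}

In this section, we set up a chain complex and its mapping cones in \S\ref{ss:chains} and \S\ref{ss:cones}. We then prove the two parts of Theorem~\ref{thm:top} in \S\ref{ss:part1} and \S\ref{ss:part2}.

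\subsection{The chain algebra}\label{ss:chains}

Let $V=\Q[c]$. The space $\calV=\bigoplus_pV^{\otimes p}$ has the words in $c$ as a basis, and is graded by the length $|w|$. Its braided coproduct $w\mapsto\sum w'\otimes w''$ is defined by $\emptyset\mapsto\emptyset\otimes\emptyset$ and
\begin{equation}\label{eq:coprod}
gw\longmapsto\sum\big(gw'\otimes w''+(-1)^{|w'|}\,{}^gw'\otimes gw''\big).
\end{equation}
That is, one moves a subset of the letters to the right end by braid moves, with the sign of the permutation. Let $A$ be the free algebra on symbols $\langle w\rangle$ of degree $|w|-1$, for $w\neq\emptyset$. Put $\langle\emptyset\rangle=0$ and $[g]=\langle g\rangle$. We make $A$ a dg algebra by
\begin{equation}\label{eq:d}
d\langle w\rangle=\sum(-1)^{|w'|}\langle w'\rangle\langle w''\rangle .
\end{equation}
The part of $A$ with $n$ letters is the Salvetti complex, which computes $H_*(B_n,\Q[c^n])$ \cite{Sal}; see \cite[\S4]{ETW} for the dual Fox--Neuwirth form. This complex is natural in the coefficients and for $B_n\subset B_{1+n}$. So the ideal $M\subset A$ spanned by the monomials whose letters generate $G$ computes $\bigoplus_nH_*(\CHur_n)$, and left multiplication by $[g]$ is the operator of \S\ref{sect:nil}. The ring $R=H_0(A)$ has generators $[g]$ and relations $[g][h]=[{}^gh][g]$.

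For $\epsilon\in\{0,1\}$, let $I_\epsilon$ be the kernel of the homomorphism $A\to\Q$ with $[g]\mapsto\epsilon$ and $\langle w\rangle\mapsto0$ for $|w|>1$. As a graded right $A$-module, it is free on the elements $[g]-\epsilon$ and the $\langle w\rangle$ with $|w|>1$. For a left dg module $X$ in nonnegative degrees, define
\[
\calK_\epsilon(X)=\operatorname{cone}(I_\epsilon\otimes_AX\to X)=\bigoplus_{p\ge0}V^{\otimes p}\otimes X .
\]
The functor $\calK_\epsilon$ is exact, $\calK_0$ preserves multidegrees, and $\calK_\epsilon(A)$ is quasi-isomorphic to $\Q$. For an $R$-module $L$, formula \eqref{eq:d} shows that the differential of $\calK_\epsilon(L)$ is, after rescaling each $V^{\otimes p}$ by a sign,
\begin{equation}\label{eq:rack}
g_1\cdots g_p\otimes x\longmapsto\sum_{k=1}^p(-1)^{k-1}\Big(g_1\cdots g_{k-1}\,{}^{g_k}(g_{k+1}\cdots g_p)\otimes[g_k]x-\epsilon\,g_1\cdots\widehat{g_k}\cdots g_p\otimes x\Big).
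\end{equation}
Filtering by $p$ gives a first quadrant spectral sequence
\begin{equation}\label{eq:ss}
E^1_{p,i}=V^{\otimes p}\otimes H_i(X),\qquad E^2_{p,i}=H_p\calK_\epsilon(H_i(X))\ \Longrightarrow\ H_{p+i}\calK_\epsilon(X).
\end{equation}

For a subgroup $\Lambda\le G$, let $A_\Lambda$ be the quotient of $A$ by the monomials with a letter outside $\Lambda$. It is the algebra built in the same way from $c\cap\Lambda$.

\subsection{Mapping cones}\label{ss:cones}

The next lemma puts a module structure on the mapping cone of $z_g=[g]^m$.

\begin{lemma}\label{lem:der}
For each $g\in c$ there is a derivation $D$ of $A$, of degree $1$ and with the multidegree of $z_g$, such that $(dD+Dd)(\alpha)=\alpha z_g-z_g\alpha$ for all $\alpha\in A$. It descends to every $A_\Lambda$.
\end{lemma}

\begin{proof}
Give $\Hom(\calV,A)$ the differential $\phi\mapsto d\circ\phi$ and the product $(\phi*\psi)(w)=\sum(-1)^{|\psi||w'|}\phi(w')\psi(w'')$. Define elements of degrees $-1$ and $0$ by
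\[
\tau_k(w)=\langle{}^{g^k}w\rangle,\qquad\eta_k(w)=\langle g\;{}^{g^k}w\rangle .
\]
Formulas \eqref{eq:coprod} and \eqref{eq:d} say that $d\eta_k=\tau_{k+1}*\eta_k-\eta_k*\tau_k$. Since $\tau_m=\tau_0$, the product $\xi=\eta_{m-1}*\dots*\eta_0$ satisfies $d\xi=\tau_0*\xi-\xi*\tau_0$. Also $\xi(\emptyset)=z_g$. Let $D$ be the derivation with $D\langle w\rangle=\xi(w)$ for $w\ne\emptyset$. Then
\[
dD\langle w\rangle=\langle w\rangle z_g-z_g\langle w\rangle+\sum_{w',w''\ne\emptyset}\big(\langle w'\rangle\xi(w'')-(-1)^{|w'|}\xi(w')\langle w''\rangle\big),
\]
and the last sum is $-Dd\langle w\rangle$. So the identity holds on generators. Both sides are derivations, so it holds on $A$. Finally, the letters of each monomial in $\xi(w)$ generate the same subgroup as $g$ and the letters of $w$. Hence $D$ preserves the kernel of $A\to A_\Lambda$.
\end{proof}

Fix $j$. Let $y$ be a linear combination of the $z_g$ with $g\in c_j$, and $D$ the same combination of their derivations. For a dg module $X$, define $X/y=X\oplus sX$, where $s$ has degree $1$ and the multidegree of $y$, by
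\[
d(sx)=yx-s\,dx,\qquad\alpha\cdot sx=(-1)^{|\alpha|}\big(s(\alpha x)+D(\alpha)x\big).
\]
This action is associative because $D$ is a derivation, and it satisfies the Leibniz rule by Lemma~\ref{lem:der}. So $X\mapsto X/y$ is an exact functor on dg modules, and it can be iterated. The sequence $0\to X\to X/y\to sX\to0$ gives an exact sequence of $R$-modules
\begin{equation}\label{eq:les}
H_i(X)\xrightarrow{\ y\ }H_i(X)\longrightarrow H_i(X/y)\longrightarrow H_{i-1}(X)\xrightarrow{\ y\ }H_{i-1}(X).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:top}(1)}\label{ss:part1}

Keep $j$ fixed, and call $n_j$ the \emph{weight}. Say that $X$ is \emph{linearly bounded} if, for some $a$ and all $i$, the group $H_i(X)$ vanishes in weights at least $a(i+1)$. If two terms of a short exact sequence are linearly bounded, so is the third.

\begin{lemma}\label{lem:line}
Let $y_1,\dots,y_r$ span the same space as the $z_g$ with $g\in c_j$. Then $M/y_1/\cdots/y_r$ is linearly bounded.
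\end{lemma}

\begin{proof}
We first show that $X=A_\Lambda/y_1/\cdots/y_r$ is linearly bounded for each $\Lambda\le G$. Here we work over $A_\Lambda$, so that $R$, $V$ and $\calK_0$ refer to $c\cap\Lambda$.

By \eqref{eq:les}, $y_t^2$ kills the homology of the $t$th cone, and each later cone at most doubles the exponent. So $y_t^{2^r}$ kills $H_*(X)$ for all $t$, and hence so does $z_g^{r2^r}$ for all $g\in c_j\cap\Lambda$. Put $k=mr2^r|c|$. A word of weight at least $k$ contains some $g\in c_j$ at least $mr2^r$ times, and the relations of $R$ move these letters to the front. Thus elements of $R$ of weight at least $k$ kill $H_*(X)$.

Let $t_i$ be the supremum of the weights in $H_i(X)$. We use \eqref{eq:ss} with $\epsilon=0$. The $R$-module $H_i(X)$ is generated by homogeneous lifts of $E^2_{0,i}=H_i(X)/\sum_g[g]H_i(X)$. So $t_i$ exceeds the top weight of $E^2_{0,i}$ by at most $k$. Since $\calK_0$ is exact and $\calK_0(A_\Lambda)\simeq\Q$, the abutment has weights at most $rm\le k$. The rest of $E^2_{0,i}$ is hit by differentials from subquotients of $V^{\otimes p}\otimes H_{i+1-p}(X)$ with $p\ge2$. Therefore
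\[
t_i\le k+\max\Big(k,\ \max_{2\le p\le i+1}(p+t_{i+1-p})\Big),
\]
and induction gives $t_i\le(k+2)(i+2)$.

Now let $M_\Lambda\subset A_\Lambda$ be the ideal spanned by the monomials whose letters generate $\Lambda$. The module $A_\Lambda/M_\Lambda$ has a finite filtration with quotients $M_{\Lambda'}$ for $\Lambda'\lneq\Lambda$. By exactness of the cones and induction on $|\Lambda|$, every $M_\Lambda/y_1/\cdots/y_r$ is linearly bounded. Take $\Lambda=G$.
\end{proof}

\begin{proposition}\label{prop:stab}
There is an $a$ such that, for all $j$ and $g\in c_j$, the map $z_g$ from $H_i(\CHur_\bn)$ to the homology in multidegree $\bn+\deg z_g$ is an isomorphism whenever $n_j\ge a(i+1)$.
\end{proposition}

\begin{proof}
Take $y_1=z_g$, and let $y_2,\dots,y_r$ be the differences $z_h-z_g$ for $h\in c_j\setminus\{g\}$. Put $X_t=M/y_1/\cdots/y_t$. For $t\ge2$, the element $y_t$ is locally nilpotent on $H_*(M)$ by Proposition~\ref{prop:nil}, and hence on $H_*(X_{t-1})$ by \eqref{eq:les}. Suppose $X_t$ is linearly bounded with constant $a$. Then \eqref{eq:les} shows that $y_t$ is injective on $H_i(X_{t-1})$ in weights at least $a(i+2)$. Being also locally nilpotent, it forces $H_i(X_{t-1})$ to vanish in those weights. Starting from Lemma~\ref{lem:line} and descending, we find that $X_1=M/z_g$ is linearly bounded. Now apply \eqref{eq:les} once more.
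\end{proof}

To bound $\dim H_i(\CHur_\bn)$, we may therefore assume that every $n_j$ is less than $a(i+1)+m$. The part of $A$ with $n$ letters has dimension at most $(2|c|)^n$. This proves Theorem~\ref{thm:top}(1).

\subsection{Proof of Theorem~\ref{thm:top}(2)}\label{ss:part2}

Put $z=\prod_{g\in c}z_g$, so that $R[z^{-1}]=\Q[U]$. Since $zA\subset M$, we have $H_i(M)[z^{-1}]=H_i(A)[z^{-1}]$. This is a $U$-graded $\Q[U]$-module, so it equals $\Q[U]\otimes W_i$, where $W_i$ is its piece of degree $1\in U$. By Proposition~\ref{prop:stab}, if $\min n_j\ge a(i+1)$ then $H_i(\CHur_\bn)$ maps isomorphically onto the part of $\Q[U]\otimes W_i$ of multidegree $\bn$.

For $i=0$ this gives the assertion about components. In particular, $[U,U]=\ker(U\to\Z^v)$ is finite. For general $i$, it identifies the $i$th homology of the component with invariant $u$ with $u\otimes W_i$.

Let primes denote the same objects for the group $(\Z/2)^v$ with its standard basis $c'$. Then $U'=\Z^v$, and $A'$ computes the homology of the spaces $\Conf_\bn$. Sending each letter to its class gives a map $A\to A'$. After enlarging $a$, it remains to show that $W_i\to W_i'$ is an isomorphism.

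\begin{lemma}\label{lem:rack}
\leavevmode
\begin{enumerate}
\item For every $R$-module $L$, the map $\calK_1(L)\to\calK_1(L[z^{-1}])$ is a quasi-isomorphism.
\item For $\Pi=U$ or $\Pi=G$, right multiplication by $\Pi$ is trivial on $H_*\calK_1(\Q[\Pi])$.
\item The map $\calK_1(\Q[U])\to\calK'_1(\Q[\Z^v])$ is a quasi-isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:rack}, $w\otimes x\mapsto gw\otimes x$ is a homotopy between the identity and $w\otimes x\mapsto{}^gw\otimes[g]x$. The $m$th power of the latter is $1\otimes z_g$. So $z$ acts as the identity on $H_*\calK_1(L)$, and localization is exact.

(2) For $u\in\Pi$, let ${}^ug$ be the conjugate of $g$ by the image of $u$ in $G$. Then $w\otimes u\mapsto(-1)^{|w|}\,w\,({}^ug)\otimes u$ is a homotopy between the identity and right multiplication by $[g]$.

(3) We draw two consequences from (2). First, $\calK_1(\Q[U])\to\calK_1(\Q[\Z^v])$ is a quasi-isomorphism, since it takes coinvariants under the finite group $[U,U]$. Second, if $L$ is a representation of $G$ with $L^G=0$, then $\calK_1(L)=\calK_1(\Q[G])\otimes_GL$ is acyclic.

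Identify $V'$ with $V^G$, and write $V=V'\oplus V^\perp$, where $V^\perp=\ker(V\to V')$ has no invariants. Sorting tensors by their last factor in $V^\perp$, we see that the kernel of the surjection $\calK_1(\Q[\Z^v])\to\calK_1'(\Q[\Z^v])$ is
\[
\bigoplus_{p,p'\ge0}V^{\otimes p}\otimes V^\perp\otimes\big(V'^{\otimes p'}\otimes\Q[\Z^v]\big).
\]
In \eqref{eq:rack}, the two terms that remove the factor $V^\perp$ vanish, because everything to its right sees a letter only through its class. The terms that remove a later factor give the differential of $\calK_1'$. So, up to a shift and signs, the kernel is the total complex of $\calK_1\big(V^\perp\otimes\calK_1'(\Q[\Z^v])\big)$, with the diagonal action on the coefficients. By (2) for $c'$, the group $\Z^v$ acts trivially on $H_*\calK_1'(\Q[\Z^v])$. Taking homology first in the $p'$ direction thus leaves a sum of copies of $\calK_1(V^\perp)$, which is acyclic.
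\end{proof}

Consider the map between the spectral sequences \eqref{eq:ss} for $A$ and $A'$, with $\epsilon=1$. By Lemma~\ref{lem:rack}(1), on $E^2$ it is the tensor product map
\[
H_p\calK_1(\Q[U])\otimes W_i\longrightarrow H_p\calK'_1(\Q[\Z^v])\otimes W_i' .
\]
It is an isomorphism on the first factor by Lemma~\ref{lem:rack}(3), and that factor is $\Q$ for $p=0$. It is also an isomorphism on the abutments, both of which are $\Q$ in degree $0$. Zeeman's comparison theorem \cite{Zee} says that a map of first quadrant spectral sequences with these properties is an isomorphism on the second factor. This completes the proof of Theorem~\ref{thm:top}. \qed

\section{Hurwitz schemes}\label{sect:schemes}

In this section, we express the numerator and denominator of $\EE(q,N)$ as point counts. From now on, $q$ satisfies the coprimality and congruence conditions of Theorem~\ref{thm:main}.

\subsection{Standard facts}\label{ss:facts}

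Fix a generator $\zeta$ of $\Zhat(1)=\varprojlim\mu_r(\overline\F_q)$ and a compatible system of prime-to-$q$ roots of $1/t$. The roots define a tangential base point at $\infty$. They also define an element $\Frob_\infty$ of the tame quotient of $\calD$, which fixes them and acts as Frobenius on $\overline\F_q$.

For a set $D\subset\A^1(\overline\F_q)$ of $n$ points, let $\pi_1(D)$ be the prime-to-$q$ fundamental group of $\A^1\setminus D$ at this base point. It is free on $\gamma_1,\dots,\gamma_n$, where $\gamma_i$ is the image of $\zeta$ in an inertia group at the $i$th point, and $\gamma_\infty=(\gamma_1\cdots\gamma_n)^{-1}$ is the image of $\zeta$ in the distinguished inertia group at $\infty$. For a homomorphism $\rho$ from $\pi_1(D)$ to a finite group, we call the classes of the $\rho(\gamma_i)$ its \emph{local monodromies} and $\rho(\gamma_\infty)$ its \emph{boundary monodromy}.

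For a finite group $G$ of order prime to $q$, we use the following consequences of Grothendieck's theory of tame covers \cite[Exp.~XIII]{SGA1}.
\begin{enumerate}
\item[(H1)] The pairs $(D,\rho:\pi_1(D)\to G)$ with nontrivial local monodromies are the $\overline\F_q$-points of a finite \'etale cover $\Hur_{G,n}$ of $\Conf_n(\A^1)$ over $\F_q$; see \cite[\S2.1]{LL-CL} for a construction. Its $\F_q$-points are the homomorphisms $G_Q\to G$ that kill $\Frob_\infty$ and whose finite branch locus has degree $n$. The geometric Frobenius $F$ raises local and boundary monodromies to their $q$th powers.
\item[(H2)] This cover lifts to characteristic $0$, where its complex points form the covering space given by the braid action on $(G\setminus\{1\})^n$. Specialization matches the geometric components in the two characteristics. It preserves their Betti numbers, image subgroups, and local and boundary monodromies, and it is compatible with homomorphisms of groups. For the Betti numbers, see \cite[Lemma~7.6 and Proposition~7.7]{EVW}, whose proof applies to coefficients $\Z/\ell^k$.
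\end{enumerate}

\subsection{The two schemes}

Put $G=H\rtimes\Gamma$ and $P=H_2(G,\Z)_{(|\Gamma|)'}$. Let $\tG\to G$ be the stem extension with kernel $P$ associated to the projection $H_2(G,\Z)\to P$. Every prime dividing $|P|$ divides $|H|$. So $\tG=\widetilde H\rtimes\Gamma$ has order prime to $q$, and each $g\in G$ of order dividing $|\Gamma|$ has a unique lift $\tilde g$ of the same order.

Let $c\subset G$ and $\tilde c\subset\tG$ be the sets of nontrivial elements of order dividing $|\Gamma|$, so that $\tilde c\to c$ is bijective. By Schur--Zassenhaus, each set consists of the conjugates of the nontrivial elements of $\Gamma$. Its classes therefore correspond to the nontrivial classes $c_1,\dots,c_v$ of $\Gamma$. Admissibility says that $c$ generates $G$. As the extension is stem, a subset of $\tG$ generates $\tG$ if and only if its image generates $G$.

Suppose $\pi\in\Sur_\Gamma(\Gs,H)$, and let $\rho:G_Q\to G$ be the induced surjection. Put $g_i=\rho(\gamma_i)$ for $i=1,\dots,n,\infty$. The description of the $\omega$-invariant in \cite[\S2.3]{Liu} is
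\begin{equation}\label{eq:omega}
\pi_*\circ\omega_K^{\#}(\zeta)=\tilde g_1\cdots\tilde g_n\,\tilde g_\infty\in P.
\end{equation}
(The opposite sign convention would only replace $\delta$ by its inverse.)

We partition the $(\Gamma,\Gamma_\infty)$-extensions according to $\varphi_\infty=\varphi|_\calD$. There is at least one possible $\varphi_\infty$, since $q\equiv1\bmod|\Gamma_\infty|$. Fix one, and let $E_n\subset E_{\Gamma,\Gamma_\infty}(q^n,Q)$ be the corresponding subset. The local extension cut out by $\varphi_\infty$ is totally and tamely ramified, so it is generated by a root of $\lambda/t$ for some $\lambda\in\F_q^\times$. After rescaling $t$, we may assume that $\varphi_\infty(\Frob_\infty)=1$. Let $\gamma=\varphi_\infty(\zeta)$, which generates $\Gamma_\infty$. We define open and closed subschemes as follows.
\begin{itemize}
\item $X_n\subset\Hur_{\Gamma,n}$ consists of the surjections with boundary monodromy $\gamma$.
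\item $Y_n\subset\Hur_{\tG,n}$ consists of the surjections with local monodromies in $\tilde c$ and boundary monodromy $\gamma\,\delta(\zeta)^{-1}$.
\end{itemize}
The congruence on $q$ makes both boundary monodromies equal to their $q$th powers. So $X_n$ and $Y_n$ are defined over $\F_q$, and $\tG\to\Gamma$ induces a finite \'etale map $Y_n\to X_n$.

\begin{lemma}\label{lem:dictionary}
We have $\#X_n(\F_q)=\#E_n$ and
\[
\#Y_n(\F_q)=[H^{\Gamma_\infty}:H^\Gamma]\sum_{K\in E_n}\#\{\pi\in\Sur_\Gamma(\Gs,H)\mid\pi_*\circ\omega_K^{\#}=\delta\}.
\]
\end{lemma}

\begin{proof}
A homomorphism that kills $\Frob_\infty$ has the same image as its restriction to $\pi_1(D)$. So the first equality follows from (H1).

A homomorphism $\pi_1(D)\to G$ with local monodromies in $c$ has a unique lift to $\tG$ with local monodromies in $\tilde c$, namely $\gamma_i\mapsto\tilde g_i$. By uniqueness, lifting commutes with $F$. Hence the $\F_q$-points of $Y_n$ above $K\in E_n$ are the surjections $\rho:G_Q\to G$ lifting $\varphi$ such that $\rho|_\calD=\varphi_\infty$, the local monodromies lie in $c$, and the product in \eqref{eq:omega} is $\delta(\zeta)$. The first two conditions imply that the $H$-extension of $K$ is split above $\infty$ and unramified. Conversely, the second condition holds whenever this extension is unramified. So we are counting surjections from $\Gal(\Ks/Q)$.

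By Schur--Zassenhaus, $\Gal(\Ks/Q)\to\Gamma$ has a section $\sigma$ whose image contains the image of $\calD$. The condition $\rho|_\calD=\varphi_\infty$ says that the section $\rho\sigma:\Gamma\to G$ is the identity on $\Gamma_\infty$. The sections with this property are $x\mapsto hxh^{-1}$ for $h\in H^{\Gamma_\infty}/H^\Gamma$. Conjugation by $H^{\Gamma_\infty}$ permutes them transitively and does not change the product in \eqref{eq:omega}. Finally, the $\rho$ for which $\rho\sigma$ is the standard section are the maps $\pi\rtimes\mathrm{id}$ with $\pi$ as in the statement.
\end{proof}

The next lemma will match the components of $Y_n$ with those of $X_n$. Write $U_\Gamma=U(\Gamma,\Gamma\setminus\{1\})$ and $U=U(\tG,\tilde c)=U(G,c)$. The defining relations show that the kernels of $U\to G$ and $U_\Gamma\to\Gamma$ are central.

\begin{lemma}\label{lem:group}
The natural map $U\to\tG\times_\Gamma U_\Gamma$ is an isomorphism.
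\end{lemma}

\begin{proof}
The inclusion $\Gamma\subset\tG$ splits $U\to U_\Gamma$, so $U=\widehat H\rtimes U_\Gamma$ for a group $\widehat H$ that surjects onto $\widetilde H$. We must show that $|\widehat H|\le|\widetilde H|$. Both $U$ and $U_\Gamma$ have abelianization $\Z^v$, so $\widehat H$ lies in the finite group $[U,U]$. The kernel of $U_\Gamma\to\Gamma$ is central in $U$. Dividing by it gives a stem extension $\widehat H\rtimes\Gamma$ of $G$, whose kernel $\widehat P=\ker(\widehat H\to H)$ is therefore a quotient of $H_2(G,\Z)$.

Suppose $\widehat P$ had a quotient $\Z/\ell$ with $\ell$ a prime dividing $|\Gamma|$. The corresponding quotient of $\widehat H$ would be $H\times\Z/\ell$, with $\Gamma$ preserving $H$ and fixing $\Z/\ell$. This would give a homomorphism $\widehat H\rtimes\Gamma\to\Z/\ell$ that is nontrivial on $\widehat P$, which is impossible for a stem extension. So $|\widehat P|$ is prime to $|\Gamma|$, and $|\widehat P|\le|P|$.
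\end{proof}

\section{Proof of the function field moment result: Theorem~\ref{thm:main}}\label{sect:count}

In this section, we bound $\#Y_n(\F_q)-\#X_n(\F_q)$ from above and $\#X_n(\F_q)$ from below. Choose $a,b$ so that Theorem~\ref{thm:top} holds for both $(\Gamma,\Gamma\setminus\{1\})$ and $(\tG,\tilde c)$, and assume $q>16b^4$. Taking $q$th powers permutes $c_1,\dots,c_v$; let $d$ be the number of orbits. Call $\bn\in\Z^v$ \emph{balanced} if it is constant on each orbit. Every $\F_q$-point has balanced multidegree. For balanced $\bn$ with sum $n$, the parts $X_\bn\subset X_n$ and $Y_\bn\subset Y_n$ of multidegree $\bn$ are defined over $\F_q$.

\begin{lemma}\label{lem:trace}
For $n\ge1$ we have $|\#Y_n(\F_q)-\#X_n(\F_q)|\ll q^nn^{d-2}$. Moreover, if $X_\bn$ has an $F$-stable geometric component, then $\#X_\bn(\F_q)\ge q^n/2$.
\end{lemma}

\begin{proof}
Let $Z$ be $X_\bn$ or $Y_\bn$, which is smooth of dimension $n$, and let $\Phi$ be the arithmetic Frobenius. The trace formula and Poincar\'e duality give
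\[
\#Z(\F_q)=q^n\sum_{i\ge0}(-1)^i\tr\big(\Phi\mid H^i(Z_{\overline\F_q},\Q_\ell)\big),
\]
and the eigenvalues on $H^i$ have absolute value at most $q^{-i/2}$ \cite{Del}. By (H2) and Theorem~\ref{thm:top}(1), the $i$th trace has absolute value at most $b^{i+1}q^{-i/2}$. This is at most $4^{-i}$ for $i\ge1$. The trace for $i=0$ counts the $F$-stable components, so the second assertion follows.

Suppose $a(i+1)\le\min n_j$. By Theorem~\ref{thm:top}(2) and Lemma~\ref{lem:group}, the map $Y_\bn\to X_\bn$ is bijective on geometric components, and all these components have the same $i$th Betti number. Pullback along a finite \'etale surjection is injective, so it is a $\Phi$-equivariant isomorphism on $H^i$. These terms of the two trace formulas cancel, leaving
\[
|\#Y_\bn(\F_q)-\#X_\bn(\F_q)|\ll q^n\,4^{-\min n_j/a}.
\]
If $d\ge2$, there are $\ll n^{d-2}$ balanced multidegrees with sum $n$ and any given minimum. If $d=1$, there is at most one, and its minimum is $n/v$. Summing gives the first assertion in both cases.
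\end{proof}

\begin{lemma}\label{lem:lower}
Let $n$ be sufficiently large in terms of $\Gamma$ and $H$. If $X_n(\F_q)$ is nonempty, then $\#X_n(\F_q)\gg q^nn^{d-1}$. It is nonempty when $n\equiv-1\bmod v|\Gamma|$.
\end{lemma}

\begin{proof}
Put $m=|\Gamma|$. The element $[g]^m\in U_\Gamma$ is central and depends only on the class of $g$. Let $\overline U$ be the quotient by these $v$ elements. It is finite, and $U_\Gamma\to\Z^v\times\overline U$ is injective. The transfer from $\overline U$ to its central subgroup $\ker(\overline U\to\Gamma)$ is $u\mapsto u^m$, and it kills the generators. So $|\overline U|$ is prime to $q$.

A geometric point $x=(D,\rho)$ of $X_n$ has a unique lift $\hat\rho:\pi_1(D)\to\overline U$ with local monodromies of the form $[g]$. By (H2) for $\overline U$, the element $\bar u(x)=\hat\rho(\gamma_\infty)^{-1}$ is the image of the invariant of the component of $x$. For $g\in c_j$, the element $\kappa_j=[g^q]^{-1}[g]^q$ of $\overline U$ is central and depends only on $j$. By (H1), $F(\hat\rho)$ has local monodromies $[g^q]\kappa_j$ and boundary monodromy $\bar u(x)^{-q}$. Divide it by the homomorphism to the center that sends each inertia generator to its $\kappa_j$. The result is the lift attached to $F(x)$. So, for $x$ of multidegree $\bn$,
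\begin{equation}\label{eq:frob}
\bar u(F(x))=\bar u(x)^q\prod_j\kappa_j^{-n_j}.
\end{equation}

Call a balanced $\bn\in\Z^v$ \emph{good} if some $u\in U_\Gamma$ of multidegree $\bn$ maps to $\gamma^{-1}\in\Gamma$ and satisfies $\bar u^{q-1}=\prod_j\kappa_j^{n_j}$. By \eqref{eq:frob}, the multidegree of an $\F_q$-point of $X_n$ is good. Conversely, suppose $\bn$ is good and $\min n_j\ge a$. By Theorem~\ref{thm:top}(2), there is exactly one component with invariant $u$. It lies in $X_\bn$ and is $F$-stable by \eqref{eq:frob}, so $\#X_\bn(\F_q)\ge q^n/2$. Multiplying $u$ by powers of the $[g]^m$ shows that adding $m$ times a balanced vector preserves goodness.

Now suppose $X_n(\F_q)$ is nonempty, and take the multidegree of one of its points. Let $\nu_1,\dots,\nu_d$ be its values on the orbits and $s_1,\dots,s_d$ the sizes of the orbits, numbered so that $\nu_1\ge n/v$. For any integers $t_2,\dots,t_d$ between $a$ and $n/(2mv^2)$, replace $\nu_k$ by $\nu_k+ms_1t_k$ for $k\ge2$, and replace $\nu_1$ by $\nu_1-m\sum_{k\ge2}s_kt_k$. For large $n$, this gives $\gg n^{d-1}$ good multidegrees with sum $n$ and all entries at least $a$. The first assertion follows.

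Finally, since $\gamma^q=\gamma$, the element $u=[\gamma]^{-1}$ shows that its own multidegree is good. Adding large multiples of $(m,\dots,m)$ gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $X_n(\F_q)$ is empty, so is $Y_n(\F_q)$. Hence Lemmas~\ref{lem:trace} and~\ref{lem:lower} give, for large $N$ and all $n>N/2$,
\[
|\#Y_n(\F_q)-\#X_n(\F_q)|\ll\#X_n(\F_q)/N .
\]
The same differences for $n\le N/2$ sum to $\ll N^vq^{N/2}$, while $\sum_{n\le N}\#X_n(\F_q)\gg q^{N-v|\Gamma|}$ by Lemma~\ref{lem:lower}. Therefore, uniformly in $q$,
\[
\Big|\sum_{n\le N}\#Y_n(\F_q)-\sum_{n\le N}\#X_n(\F_q)\Big|\ll\frac1N\sum_{n\le N}\#X_n(\F_q).
\]
Apply Lemma~\ref{lem:dictionary} and sum over the choices of $\varphi_\infty$.
\end{proof}

\end{document}
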